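\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\rm E}}
\newcommand{\Pb}{{\rm pr}}
\newcommand{\M}{\mathcal M}
\newcommand{\Cl}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\let\epsilon\varepsilon

\title{On the Universal Calibration of Arbitrary Combination Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
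A combination test turns several dependent $p$-values into one decision about a global null hypothesis. It is universally calibrated if its type-I error is asymptotic to the nominal level $\alpha$, as $\alpha\to0$, under every multivariate regularly varying dependence structure. Chakraborty, Guo, Shedden and Stoev proved that, among tests given by a continuous homogeneous function of heavy-tailed scores, only the Pareto linear (weighted harmonic mean) tests have this property. We remove all assumptions on the form of the test. An arbitrary family of Borel rejection regions is universally calibrated if and only if it is asymptotically the disjoint union of a region that depends on a single $p$-value and a rearrangement of a Pareto region along rays through the origin. A test that is monotone, even just along rays, is universally calibrated if and only if it is asymptotically a Pareto test, with weights that may depend on $\alpha$. Such a test is universally honest if and only if it is dominated by a Pareto test of level $\{1+o(1)\}\alpha$. We also remove the assumption on the dependence. Only tests that asymptotically use a single $p$-value are calibrated under every copula, although the Pareto tests are calibrated under every copula after logarithmic averaging over the level.
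\end{abstract}

\section{Introduction}

Evidence against a global null hypothesis often arrives as a list of $p$-values $P_1,\dots,P_d$, each uniform under the null, with no information on how they depend on one another. A rule for combining them should keep its type-I error near the nominal level over a wide class of joint laws. Rules that are valid at a fixed level under all joint laws have been studied by \citet{VW20} and \citet{VWW22}, but they can be very conservative. The harmonic mean test \citep{Good58,Wilson19} and the Cauchy combination test \citep{LX20} aim instead at the correct error rate when the level is small.

Fix $d\ge2$. Under the null, the law of $P=(P_1,\dots,P_d)$ is a \emph{copula}, by which we mean a probability measure $C$ on $(0,1)^d$ with uniform margins. A \emph{combination test} is any family $R=(R_\alpha)_{0<\alpha<1}$ of Borel subsets of $(0,1)^d$; it rejects at level $\alpha$ when $P\in R_\alpha$. The regions need not be nested. For $a\in\R_+^d=[0,\infty)^d$, let
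\[
H(a):=\Big\{p\in(0,1)^d:\ \sum_{i=1}^d a_i/p_i\ge1\Big\}.
\]
For $w$ in the unit simplex $\Delta\subset\R_+^d$, the regions $H(\alpha w)$ form the weighted harmonic mean test, which we call the \emph{Pareto test} with weights $w$.

\begin{definition}[calibration and honesty]\label{d:cal}
A test $R$ is \emph{calibrated} under $C$ if $C(R_\alpha)/\alpha\to1$ as $\alpha\downarrow0$, and \emph{honest} under $C$ if $\limsup_{\alpha\downarrow0}C(R_\alpha)/\alpha\le1$. It is \emph{universally} calibrated, or honest, if this holds under every copula for which $(1/P_1,\dots,1/P_d)$ is multivariate regularly varying.
\end{definition}

Heavy-tailed combination tests were shown to be calibrated under asymptotic independence by \citet{Fang23} and \citet{GJW25}. \citet{CGSS25} and \citet{GMWW25} proved that the Pareto tests are universally calibrated, using tail formulae that go back to \citet{BFG06} and \citet{ELW09}. \citet{GMWW25} also showed that, among honest tests that add up regularly varying scores, tail index one gives the highest asymptotic power. Later work gives second-order expansions for the harmonic mean and half-Cauchy tests \citep{Liu26}, and treats weighted sums with approximate $p$-values and growing $d$ \citep{YX26}.

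Which other tests are universally calibrated? The strongest answer we know of is Theorem~5 of \citet{CGSS25}. Let $F$ be a distribution function on $\R_+$ with $1-F(x)\sim1/x$, put $X_i=F^{-1}(1-P_i)$, and let $h:\R_+^d\to\R_+$ be continuous and homogeneous of degree one. Their theorem says that the test $\{h(X)>1/\alpha\}$ is universally calibrated if and only if $h(x)=\ip wx$ for some $w\in\Delta$. For such $F$, the vector $X$ is regularly varying exactly when $1/P$ is, so their notion of universality agrees with Definition~\ref{d:cal}.

In this work we answer the question for all combination tests. Theorem~\ref{t:all} gives a necessary and sufficient condition on the regions $R_\alpha$ alone: up to negligible sets, they consist of a part that depends on one $p$-value and a Pareto region rearranged along rays. Both features can occur, so the Pareto tests are not the only universally calibrated ones. Theorem~\ref{t:mono} shows that uniqueness returns, with level-dependent weights, if multiplying all the $p$-values by a common factor less than one never undoes a rejection. In this class, every universally \emph{honest} test is moreover dominated by a Pareto test of asymptotically the same level. Theorem~\ref{t:arb} settles the same classification problem when regular variation is dropped.

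For a continuous homogeneous statistic, the limiting level is an integral against the angular measure. For a general test there is no such formula, since $R_\alpha$ may change erratically with $\alpha$ and may detect features of the copula that the angular measure does not record. Our main tool replaces the formula: calibration under each fixed copula is automatically uniform over copulas that look regularly varying at scale $\alpha$. We prove this by a construction of the classical gliding hump type. We then apply the transport duality of \citet{Kellerer84}. Such duality was used by \citet{VWW22} to describe admissible merging functions under arbitrary dependence.

All results are for fixed $d$, non-randomized tests and exactly uniform $p$-values. Proofs of the technical lemmas are in Appendix~\ref{s:proofs}.

\section{Multivariate regular variation and uniform calibration of combination tests}

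\subsection{Multivariate regular variation}

It is convenient to describe regular variation on the scale of the $p$-values. Operations and inequalities between vectors are coordinatewise, with $r/0=\infty$ for $r>0$. We write $\one=(1,\dots,1)$, $e_i$ for the unit vectors, and $|E|$ for the Lebesgue measure of $E\subset\R$. Measures on $(0,1)^d$ are regarded as measures on $(0,\infty]^d$. For $v\in\R_+^d$ and $s\ge0$, put
\[
G(v):=\{u\in(0,\infty]^d:\ u_i\le v_i\text{ for some }i\},\qquad G(s):=G(s\one).
\]
For non-zero $x\in\R_+^d$, define the \emph{ray measure}
\[
\Lambda_x(A):=|\{r>0:\ r/x\in A\}|,
\]
and let $\Lambda_0=0$. Then $\Lambda_{tx}(A)=\Lambda_x(tA)=t\Lambda_x(A)$ for $t>0$, and $\Lambda_x(G(v))=\max_iv_ix_i$. Let $\M$ be the convex set of all measures
\begin{equation}\label{e:M}
\Lambda=d\int_\Delta\Lambda_\theta\,\sigma(d\theta),
\end{equation}
where $\sigma$ is a probability measure on $\Delta$ with mean $\one/d$. In particular, $\sum_j\Lambda_{x^j}\in\M$ whenever $\sum_jx^j=\one$, and likewise with integrals in place of sums.

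\begin{definition}
A copula $C$ is \emph{regularly varying}, with \emph{tail measure} $\Lambda\in\M$, if
\begin{equation}\label{e:RV}
C(G(sv))/s\to\Lambda(G(v))\quad\text{as }s\downarrow0,\quad\text{for all }v\in\R_+^d.
\end{equation}
\end{definition}

This is a standard reformulation of the statement that $1/P$ is multivariate regularly varying with angular measure $\sigma$; see \citet[Chapter~5]{Resnick87} or \citet[Chapter~8]{BGST04}. Both sides of \eqref{e:RV} are $1$-Lipschitz in $v$ for the $\ell_1$ norm, so pointwise convergence of such functions is locally uniform. The independence copula $\Pi$ has tail measure $\Lambda^\perp:=\sum_i\Lambda_{e_i}$.

We use the known calibration of the Pareto tests in the following form.

\begin{lemma}\label{l:pareto}
If $C$ is regularly varying, then $C(H(a))=\{1+o(1)\}\|a\|_1$ as $a\to0$ in $\R_+^d$.
\end{lemma}

\begin{proof}
Along a fixed direction this is Corollary~1 of \citet{CGSS25}. The set $H(a)$ increases with $a$. Rounding the coordinates of $a/\|a\|_1$ up and down to multiples of $1/n$ therefore reduces the claim to finitely many directions, with relative error at most $d/n$.
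\end{proof}

\subsection{Constructions of regularly varying copulas}

The next lemma realizes any tail measure exactly near the origin. The one after it allows us to prescribe part of a regularly varying copula. Both are proved in Appendix~\ref{s:construct}. Call a measure on $(0,1)^d$ a \emph{partial copula} if its total mass is less than one and its margins have densities bounded by one.

\begin{lemma}\label{l:canonical}
For each $\Lambda\in\M$ there is a copula $C^\Lambda$ such that $C^\Lambda(G(v))=\Lambda(G(v))$ for all $v\in[0,1/d]^d$, and $C^\Lambda(A)\ge\Lambda(A)$ for all Borel $A\subset G(1/d)\cap(0,1)^d$.
\end{lemma}

\begin{lemma}\label{l:complete}
Let $\nu$ be a partial copula. Suppose that some finite measure $\rho\ge\nu$ on $(0,1)^d$ satisfies \eqref{e:RV}, with $\rho$ in place of $C$, for some $\Lambda\in\M$. Then there is a regularly varying copula $C\ge\nu$.
\end{lemma}

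\subsection{From universal to uniform calibration}

We need the following duality theorem of \citet{Kellerer84}; see also \citet{RR95}. For every bounded Borel function $\phi$ on $(0,1)^d$,
\begin{equation}\label{e:kellerer}
\sup_C\int\phi\,dC=\inf\Big\{\sum_{i=1}^d\int_0^1f_i:\ \sum_{i=1}^df_i(p_i)\ge\phi(p)\text{ for all }p\Big\},
\end{equation}
where $C$ ranges over all copulas and the $f_i$ over bounded Borel functions.

A \emph{cross} is a set $N=\bigcup_i\{p:p_i\in N_i\}$ with Borel $N_i\subset(0,1)$. Its \emph{width} is $\sum_i|N_i|$, which bounds $C(N)$ for every copula $C$. The next two lemmas are proved in Appendices~\ref{s:bounded} and~\ref{s:glue}.

\begin{lemma}\label{l:bounded}
If $C(R_\alpha)=O(\alpha)$ for each regularly varying copula $C$, then $R_\alpha$ is contained in a cross of width $O(\alpha)$.
\end{lemma}

\begin{lemma}[gluing]\label{l:glue}
Suppose that $R_\alpha$ is contained in a cross of width $O(\alpha)$. Let $\alpha_n\to0$ and let $C_n$ be any copulas. Then there is a single copula $C$ such that, along a subsequence,
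\[
C(R_{\alpha_n})-C_n(R_{\alpha_n})=o(\alpha_n).
\]
If there is $\Lambda\in\M$ with $C_n(G(\alpha_nv))/\alpha_n\to\Lambda(G(v))$ for all $v\in\R_+^d$, then $C$ can be chosen regularly varying.
\end{lemma}

For an integer $m\ge1$, let $V_m:=\{k2^{-m}:k=0,\dots,m2^m\}^d$. Let $\Cl(m,\alpha)$ be the set of copulas $C$ for which some $\Lambda\in\M$ satisfies
\[
\max_{v\in V_m}\big|C(G(\alpha v))/\alpha-\Lambda(G(v))\big|\le1/m.
\]
This restricts only finitely many probabilities. Note that $C^\Lambda\in\Cl(m,\alpha)$ when $m\alpha\le1/d$.

\begin{proposition}\label{p:uniform}
Let $R$ be any combination test and let $\delta>0$.
\begin{enumerate}
\item[(i)] Suppose $\limsup_{\alpha\downarrow0}C(R_\alpha)/\alpha\le c<\infty$ for every regularly varying $C$. Then there is $m$ such that $C(R_\alpha)\le(c+\delta)\alpha$ for all small $\alpha$ and all $C\in\Cl(m,\alpha)$.
\item[(ii)] Suppose $R$ is universally calibrated. Then there is $m$ such that $|C(R_\alpha)-\alpha|\le\delta\alpha$ for all small $\alpha$ and all $C\in\Cl(m,\alpha)$.
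\end{enumerate}
\end{proposition}

\begin{proof}
If either claim fails, then for each $m$ its inequality is violated by some $\alpha_m<1/m$ and $C_m\in\Cl(m,\alpha_m)$. Let $\Lambda_m\in\M$ witness this membership. Along a subsequence the angular measures of $\Lambda_m$ converge weakly, so there is $\Lambda\in\M$ with $\Lambda_m(G(v))\to\Lambda(G(v))$ for all $v$. Hence $C_m(G(\alpha_mv))/\alpha_m\to\Lambda(G(v))$ for dyadic $v$, and by the Lipschitz property for all $v$. Lemmas~\ref{l:bounded} and~\ref{l:glue} now give a regularly varying copula that contradicts the hypothesis.
\end{proof}

\section{Characterizing universal calibration and honesty}

\subsection{On indicators between additive functions}

We begin with an auxiliary rigidity result. It is in the spirit of the theorem of \citet{FKN02} that a nearly additive Boolean function nearly depends on one coordinate. Here pointwise bounds are available, and the proof is elementary.

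Let $\J$ be a partition of $(0,1)$ into finitely many intervals, and call a product of $d$ of them a \emph{cell}. A function is \emph{$\J$-additive} if it equals $\sum_if_i(p_i)+g(p)$, where the $f_i$ are bounded and Borel and $g$ is constant on each cell.

\begin{lemma}\label{l:rigid}
Let $T\subset(0,1)^d$ be Borel and let $\Psi^-\le1_T\le\Psi^+$, where $\Psi^\pm$ are $\J$-additive. Suppose $\int(\Psi^+-\Psi^-)\,dC\le\eta$ for all $C$ in a non-empty family $\mathcal F$ of copulas. Then there are a cross $N$, unions of cells $A$ and $B$, and Borel sets $E_1,\dots,E_d\subset(0,1)$ such that
\begin{enumerate}
\item[(i)] $N$ has width at most $8d\eta$, and $C(B)\le8\eta$ for all $C\in\mathcal F$;
\item[(ii)] $1_T(p)=\sum_i1_{E_i}(p_i)+1_A(p)$ for all $p\notin N\cup B$;
\item[(iii)] $\{p:p_i\in E_i,\ p_j\in E_j\}\subset B$ whenever $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Psi^+=\sum_if_i(p_i)+g(p)$ and $\Psi^+-\Psi^-=\sum_ik_i(p_i)+k(p)$, with $g$ and $k$ constant on cells. By moving constants into $k$, assume that each $k_i$ has infimum zero on each interval of $\J$. Taking the infimum over a cell shows that $k\ge0$. Put $N_i=\{k_i>1/(8d)\}$ and $B=\{k>1/8\}$. Markov's inequality gives (i).

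Call $p$ \emph{good} if $p\notin N\cup B$. At good points, $0\le\Psi^+-1_T\le1/4$. Write $p[i,s]$ for $p$ with its $i$th coordinate replaced by $s$. If $p$ is good, $p_i\in J\in\J$ and $s,s'\in J\setminus N_i$, then $p[i,s]$ and $p[i,s']$ are good and lie in one cell. Therefore
\begin{equation}\label{e:round}
1_T(p[i,s])-1_T(p[i,s'])\ \text{ is within $1/4$ of }\ f_i(s)-f_i(s').
\end{equation}
The difference on the left is an integer, so it does not depend on $p$.

Call $J$ \emph{active for $i$} if this difference equals one for some such $p,s,s'$, and fix one such pair $s,s'$. Then every good $q$ with $q_i\in J$ has $1_T(q[i,s])=1$ and $1_T(q[i,s'])=0$. Applying \eqref{e:round} to the pair $q_i,s'$ shows that $q\in T$ if and only if $q_i$ belongs to
\[
E_{i,J}:=\{t\in J:\ f_i(t)-f_i(s')>1/2\}.
\]
Let $E_i$ be the union of the sets $E_{i,J}$ over the intervals active for $i$.

Consider a cell $J_1\times\dots\times J_d$ outside $B$. Its good points form a non-empty product set. If $J_i$ is active for $i$, then on this set $1_T$ equals $1_{E_i}(p_i)$ and is not constant. So at most one side of the cell is active, which gives (iii). If no side is active, then changing one coordinate at a time shows that $1_T$ is constant on the good points of the cell. Let $A$ be the union of the cells of this last kind on which the constant is one. Then (ii) holds.
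\end{proof}

\subsection{Characterization for arbitrary tests}

Cut $(0,\infty]$ at the points $k2^{-m}$, $1\le k\le m2^m$, into intervals closed on the right. Products of these intervals are \emph{$m$-cells}, and $(m,\infty]^d$ is the \emph{bulk cell}. An \emph{$m$-set} is a union of $m$-cells other than the bulk cell. There are finitely many $m$-sets. By inclusion--exclusion, the indicator of each is a linear combination of the $1_{G(v)}$, $v\in V_m$. Thus, if $C$ has tail measure $\Lambda$, then uniformly over $m$-sets $A$,
\begin{equation}\label{e:mset}
C(\alpha A)=\alpha\Lambda(A)+o(\alpha),\qquad\text{and}\qquad C^\Lambda(\alpha A)=\alpha\Lambda(A)\ \text{ if }m\alpha\le1/d.
\end{equation}

\begin{theorem}\label{t:all}
A combination test $R$ is universally calibrated if and only if for every $\epsilon>0$ there is an integer $m$ with the following property. For each sufficiently small $\alpha$, there are an index $k$, a Borel set $E\subset(0,1)$, a vector $w\in\R_+^d$, $m$-sets $A$ and $B$, and a cross $N$ such that
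\begin{equation}\label{e:structure}
1_{R_\alpha}(p)=1_E(p_k)+1_A(p/\alpha)\quad\text{for all }p\in(0,1)^d\setminus(N\cup\alpha B),
\end{equation}
and
\begin{enumerate}
\item[(a)] $|\Lambda_\theta(A)-\ip w\theta|\le\epsilon$ for all $\theta\in\Delta$;
\item[(b)] $|E|/\alpha+\|w\|_1$ is within $\epsilon$ of $1$;
\item[(c)] $N$ has width at most $\epsilon\alpha$, and $\Lambda_\theta(B)\le\epsilon$ for all $\theta\in\Delta$.
\end{enumerate}
\end{theorem}

The Pareto region $\{u:\sum_iw_i/u_i\ge1\}$ has $\Lambda_\theta$-measure exactly $\ip w\theta$. Condition (a) therefore says that $A$ meets every ray in nearly the same length as a Pareto region does. Condition (b) divides the level between the two terms of \eqref{e:structure}, and (c) says that the exceptional set is negligible.

The proof uses the next lemma, which is derived from \eqref{e:kellerer} in Appendix~\ref{s:dual}. For $m\alpha\le1/d$, let $\J_{m,\alpha}$ be the partition of $(0,1)$ obtained by cutting, as above, at the points $\alpha k2^{-m}$, $1\le k\le m2^m$.

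\begin{lemma}\label{l:dual}
Let $m\alpha\le1/d$ and $\delta>0$. Suppose that a Borel set $T$ satisfies $|C(T)-\alpha|\le\delta\alpha$ for all $C\in\Cl(m,\alpha)$. Then there are $\J_{m,\alpha}$-additive functions $\Psi^-\le1_T\le\Psi^+$ with $\int(\Psi^+-\Psi^-)\,dC^\Lambda\le4\delta\alpha$ for all $\Lambda\in\M$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:all}]
For the `if' part, let $C$ have tail measure $\Lambda$. By \eqref{e:structure},
\[
\big|C(R_\alpha)-|E|-C(\alpha A)\big|\le2C(N)+2C(\alpha B).
\]
By \eqref{e:M}, (a) and (c), we have $|\Lambda(A)-\|w\|_1|\le d\epsilon$ and $\Lambda(B)\le d\epsilon$. With (b) and \eqref{e:mset}, this gives $\limsup|C(R_\alpha)/\alpha-1|\le3(d+1)\epsilon$. Since $\epsilon$ is arbitrary, $R$ is calibrated under $C$.

We prove the `only if' part in four steps.

\medskip\noindent\textbf{Step 1: constants.}
Let $0<\epsilon<1$, $\gamma=\epsilon/(4d)$ and $c=33(d+1)^2$. By Proposition~\ref{p:uniform}(ii), there is $m_0$ such that for all small $\alpha$,
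\begin{equation}\label{e:coarse}
C(R_\alpha)\ge(1-\gamma/2)\alpha\quad\text{for all }C\in\Cl(m_0,\alpha).
\end{equation}
The measure $\Lambda^*:=2\int_0^1\Lambda_{(t,1-t,1/2,\dots,1/2)}\,dt$ belongs to $\M$. The change of variables $(u_1,u_2)=(r/t,r/(1-t))$ shows that its $(u_1,u_2)$-margin has density $2u_1u_2/(u_1+u_2)^3$. Let $b>0$ be the minimum of this density on $[\gamma/2,m_0]^2$. Choose $\delta>0$ with
\[
c\delta<\min(\gamma/4,\ b\gamma^2/4),
\]
and let $m$ be given by Proposition~\ref{p:uniform}(ii) for this $\delta$. From now on $\alpha$ is sufficiently small.

\medskip\noindent\textbf{Step 2: decomposition.}
Apply Lemma~\ref{l:dual} to $T=R_\alpha$, and then Lemma~\ref{l:rigid} with $\eta=4\delta\alpha$ and $\mathcal F=\{C^\Lambda:\Lambda\in\M\}$. This gives a cross $N$, sets $E_i$, and unions of cells that we denote by $A'$ and $B'$. Integrating Lemma~\ref{l:rigid}(ii) yields
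\[
\Big|C^\Lambda(R_\alpha)-\sum_i|E_i|-C^\Lambda(A')\Big|\le(d+1)\,C^\Lambda(N\cup B')\le32(d+1)^2\delta\alpha.
\]
In particular, $A'$ and $B'$ have probability $O(\alpha)$. Neither can contain the cell $(m\alpha,1)^d$, whose probability is at least $1-dm\alpha$. So they are the intersections of $(0,1)^d$ with $\alpha A$ and $\alpha B$, for some $m$-sets $A$ and $B$. The cross $N$ has width at most $32d\delta\alpha$, and by \eqref{e:mset},
\begin{equation}\label{e:const}
\Lambda(B)\le32\delta,\qquad\Big|\Lambda(A)+\sum_i|E_i|/\alpha-1\Big|\le c\delta\qquad\text{for all }\Lambda\in\M.
\end{equation}

\medskip\noindent\textbf{Step 3: linearity.}
Put $w_i=\Lambda_{e_i}(A)$. For $\theta\in\Delta$, apply \eqref{e:const} to $\Lambda^\perp$ and to $\Lambda_\theta+\sum_i(1-\theta_i)\Lambda_{e_i}\in\M$. We obtain
\begin{equation}\label{e:linear}
|\Lambda_\theta(A)-\ip w\theta|\le2c\delta,\qquad\Lambda_\theta(B)\le c\delta,\qquad\Big|\|w\|_1+\sum_i|E_i|/\alpha-1\Big|\le c\delta.
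\end{equation}

\medskip\noindent\textbf{Step 4: at most one $E_i$ has measure greater than $2\gamma\alpha$.}
Suppose that two do. After relabelling the coordinates, they are $E_1$ and $E_2$.

First suppose that both have measure at least $\gamma\alpha$ in $(0,m_0\alpha]$. Then both have measure at least $\gamma\alpha/2$ in $[\gamma\alpha/2,m_0\alpha]$. By Lemma~\ref{l:rigid}(iii), $B$ contains $\{u:\alpha u_1\in E_1,\ \alpha u_2\in E_2\}$. Hence $\Lambda^*(B)\ge b\gamma^2/4>c\delta$, contrary to \eqref{e:const}.

Otherwise, after exchanging the two indices if necessary, there are Borel sets $D_1\subset E_1\cap(m_0\alpha,1)$ and $D_2\subset E_2$, each of measure $\gamma\alpha$. Let $D=\{p_1\in D_1\}\cup\{p_2\in D_2\}$. We lower the rejection probability by making these two events coincide. Let $C$ be the copula with density
\[
(\gamma\alpha)^{-1}1_{D_1}(p_1)1_{D_2}(p_2)+(1-\gamma\alpha)^{-1}\{1-1_D(p)\}.
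\]
Since $D_1$ avoids $(0,m_0\alpha]$, any two coordinates are both at most $m_0\alpha$ with $C$-probability at most $2(m_0\alpha)^2$. Thus $C(G(\alpha v))=\alpha\Lambda^\perp(G(v))+O(\alpha^2)$ for $v\in V_{m_0}$, and $C\in\Cl(m_0,\alpha)$.

By Lemma~\ref{l:rigid}(ii), $D\setminus(N\cup\alpha B)\subset R_\alpha$. Moreover, $\Pi(R_\alpha)=\alpha+o(\alpha)$ and $\Pi(D)=2\gamma\alpha+o(\alpha)$, while $\Pi(N\cup\alpha B)\le c\delta\alpha+o(\alpha)$ by \eqref{e:mset} and \eqref{e:const}. Therefore
\[
C(R_\alpha)\le\gamma\alpha+\frac{\Pi(R_\alpha)-\Pi(D)+\Pi(N\cup\alpha B)}{1-\gamma\alpha}\le\{1-\gamma+c\delta+o(1)\}\alpha.
\]
This contradicts \eqref{e:coarse} and proves the claim of this step.

Finally, let $E=E_k$ be one of the $E_i$ with the largest measure, and add the sets $\{p_i\in E_i\}$, $i\ne k$, to $N$. Then \eqref{e:structure} holds. The discarded sets have total measure at most $2(d-1)\gamma\alpha$, and $c\delta+2(d-1)\gamma<\epsilon$. So (a)--(c) follow from \eqref{e:linear} and the bound on the width of $N$.
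\end{proof}

Neither the one-coordinate term nor the rearrangement can be omitted from the theorem. The first is needed for $R_\alpha=\{1/2<p_1<1/2+\alpha\}$. The second is needed even for nested, symmetric regions.

\begin{example}[a rearranged harmonic mean test]\label{ex:rearr}
Let $M(p)=d/\sum_ip_i^{-1}$. For $a\le\alpha<2a$, where $a$ is a power of $1/2$, put
\[
R_\alpha=\{M\le a\}\cup\{3a-\alpha\le M<2a\}.
\]
These regions are nested and symmetric, and Lemma~\ref{l:pareto} shows that they are universally calibrated. When $P_1=\dots=P_d$, every Pareto test rejects on $\{P_1\le\alpha\}$. At the levels $\alpha=3a/2$, the test $R$ then disagrees with every Pareto test with probability $2\alpha/3$.
\end{example}

\subsection{Characterization for monotone tests}

A test is \emph{monotone} if $p\in R_\alpha$ implies $q\in R_\alpha$ for all $q\in(0,1)^d$ with $q\le p$. It is \emph{radially monotone} if this is required only for $q=tp$, $0<t\le1$. The second class also contains the tests $\{h(1/p)>1/\alpha\}$ for all homogeneous Borel $h$. For $T\subset(0,1)^d$, let
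\[
\kappa(T):=\min\{\|a\|_1:\ a\in\R_+^d,\ T\subset H(a)\}.
\]
The feasible vectors $a$ form a closed convex set containing $e_1$, so the minimum exists.

\begin{theorem}\label{t:mono}
Let $R$ be radially monotone. Then, with the supremum taken over regularly varying copulas,
\begin{equation}\label{e:worst}
\sup_C\ \limsup_{\alpha\downarrow0}\frac{C(R_\alpha)}\alpha=\limsup_{\alpha\downarrow0}\frac{\kappa(R_\alpha)}\alpha.
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] $R$ is universally honest if and only if there are $w_\alpha\in\Delta$ and $0\le\epsilon_\alpha\to0$ such that $R_\alpha\subset H((1+\epsilon_\alpha)\alpha w_\alpha)$.
\item[(ii)] $R$ is universally calibrated if and only if there are $w_\alpha\in\Delta$ such that $C(R_\alpha\triangle H(\alpha w_\alpha))=o(\alpha)$ for every regularly varying $C$.
\end{enumerate}
If each $R_\alpha$ is invariant under permutations of the coordinates, one can take $w_\alpha=\one/d$ in both parts.
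\end{theorem}

The dominating test in (i) is itself universally calibrated, by Lemma~\ref{l:pareto}. It rejects whenever $R$ does, so it is at least as powerful against every alternative.

The separation step in the proof is familiar. A similar convexity principle shows that e-merging functions are dominated by weighted averages \citep{VW21,Wang25}, and duality over angular measures was used by \citet{YSC20}. Separation produces a different copula at each level, and Proposition~\ref{p:uniform} is what allows us to use these copulas.

\begin{proof}
The inequality `$\le$' in \eqref{e:worst} follows from Lemma~\ref{l:pareto}. For the converse, suppose that the left side equals $c<\infty$. By Lemma~\ref{l:bounded}, for some $L$ and all small $\alpha$, the region $R_\alpha$ lies in a cross $N$ of width at most $L\alpha$. If $p\in R_\alpha$, then $N$ contains $\{tp:0<t\le1\}$, so
\[
1\le\sum_i|N_i|/p_i\le L\alpha/\min_ip_i.
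\]
Hence $R_\alpha\subset G(1/d)$ for small $\alpha$.

Let $0<t<\kappa(R_\alpha)$. We claim that the convex hull of $\{1/p:p\in R_\alpha\}$ meets $\{x\in\R^d:x\le\one/t\}$. If not, a hyperplane separates the two sets. Its normal vector must be non-negative, so there is $w\in\Delta$ with $\ip w{1/p}\ge1/t$ for all $p\in R_\alpha$. Then $R_\alpha\subset H(tw)$, which contradicts $t<\kappa(R_\alpha)$.

Thus there are finitely many $p^j\in R_\alpha$ and weights $\lambda_j>0$, $j\ge1$, summing to one, such that the vectors $x^j=t\lambda_j/p^j$ satisfy $\sum_{j\ge1}x^j\le\one$. Put $x^0=\one-\sum_{j\ge1}x^j$ and $\Lambda=\sum_{j\ge0}\Lambda_{x^j}\in\M$. By radial monotonicity, $r/x^j\in R_\alpha$ for $j\ge1$ and $0<r\le t\lambda_j$. Lemma~\ref{l:canonical} gives
\[
C^\Lambda(R_\alpha)\ge\Lambda(R_\alpha)\ge t.
\]
For each $\delta>0$, Proposition~\ref{p:uniform}(i) bounds the left side by $(c+\delta)\alpha$ for all small $\alpha$, uniformly in $\Lambda$. Hence $\kappa(R_\alpha)\le(c+\delta)\alpha$ for small $\alpha$, which proves \eqref{e:worst}.

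Part (i) is immediate from \eqref{e:worst}. If $R_\alpha$ is symmetric, averaging a minimizer over permutations gives a minimizer proportional to $\one$.

The `if' part of (ii) follows from Lemma~\ref{l:pareto}. Conversely, let $R$ be universally calibrated and take $w_\alpha,\epsilon_\alpha$ from (i). Both $R_\alpha$ and $H(\alpha w_\alpha)$ lie in $H((1+\epsilon_\alpha)\alpha w_\alpha)$, and all three sets have probability $\alpha+o(\alpha)$ under each regularly varying copula. This proves (ii).
\end{proof}

For homogeneous statistics the conclusion is exact, and continuity is not needed.

\begin{corollary}\label{c:hom}
Let $h:(0,\infty)^d\to\R_+$ be Borel and homogeneous of degree one. The test $R_\alpha=\{h(1/p)>1/\alpha\}$ is universally honest if and only if $h\le\ip w\cdot$ for some $w\in\Delta$. It is universally calibrated if and only if $h=\ip w\cdot$ for some $w\in\Delta$.
\end{corollary}

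\begin{proof}
Both `if' parts follow from Lemma~\ref{l:pareto}. Suppose $R$ is universally honest, and let $w$ be a limit point of the weights in Theorem~\ref{t:mono}(i) as $\alpha\downarrow0$. If $h(x)>1$, then $\alpha/x\in R_\alpha$ for small $\alpha$, so $\ip wx\ge1$. By homogeneity $h\le\ip w\cdot$, and thus $R_\alpha\subset H(\alpha w)$.

If $h(x)<\ip wx$ for some $x$, rescale so that $x\le\one$ and take $\Lambda=\Lambda_x+\Lambda_{\one-x}$. For small $\alpha$, Lemma~\ref{l:canonical} gives $C^\Lambda(H(\alpha w)\setminus R_\alpha)\ge\alpha\{\ip wx-h(x)\}$. So $R$ is not calibrated under $C^\Lambda$.
\end{proof}

When $h$ is continuous on $\R_+^d$, the limiting level is the same for all distributions $F$ on $\R_+$ with $1-F(x)\sim1/x$ \citep[Corollary~3]{CGSS25}. Corollary~\ref{c:hom} therefore contains their Theorem~5.

For monotone tests, part (ii) of Theorem~\ref{t:mono} can be replaced by two deterministic inclusions. The proof is in Appendix~\ref{s:sandwich}.

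\begin{corollary}\label{c:sandwich}
A monotone test $R$ is universally calibrated if and only if there are $w_\alpha\in\Delta$ such that, for each $\epsilon\in(0,1)$ and all sufficiently small $\alpha$,
\[
H\big(\alpha(w_\alpha-\epsilon\one)_+\big)\cap(0,1-\epsilon\alpha]^d\ \subset\ R_\alpha\ \subset\ H\big((1+\epsilon)\alpha w_\alpha\big).
\]
\end{corollary}

Thus a large $p$-value may overturn a clear Pareto rejection only when it is within $o(\alpha)$ of one. The Cauchy test violates this condition: for $d=2$ and equal weights, its statistic vanishes at $p=(t\alpha,1-t\alpha)$ for every $t\in(0,1)$. This agrees with its conservativeness, established in Corollary~2 of \citet{CGSS25}.

\begin{example}[the weights need not converge]
Let $d=2$ and $w_\alpha=(\frac12+\frac14\sin\log\alpha,\ \frac12-\frac14\sin\log\alpha)$. Both coordinates of $\alpha w_\alpha$ increase with $\alpha$. So the regions $H(\alpha w_\alpha)$ are nested, monotone and universally calibrated. Under $\Pi$, the set $H(\alpha w)$ differs from its subset $G(\alpha w)\cap(0,1)^d$ by probability $o(\alpha)$, uniformly in $w\in\Delta$. Hence
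\[
\Pi(H(\alpha w_\alpha)\triangle H(\alpha w))/\alpha=\|w_\alpha-w\|_1+o(1),
\]
which does not tend to zero for any fixed $w$.
\end{example}

\section{Calibration without regular variation}

We now ask for calibration under every fixed copula. The next result shows that this rules out combining the $p$-values at all.

\begin{theorem}\label{t:arb}
A combination test $R$ is calibrated under every copula if and only if there are indices $k_\alpha$ and Borel sets $E_\alpha\subset(0,1)$ with $|E_\alpha|\sim\alpha$ such that $R_\alpha\triangle\{p:p_{k_\alpha}\in E_\alpha\}$ is contained in a cross of width $o(\alpha)$.
\end{theorem}

\begin{proof}
The `if' part holds because the margins are uniform. Conversely, Lemma~\ref{l:bounded} and the first part of Lemma~\ref{l:glue} show that $\sup_C|C(R_\alpha)-\alpha|=o(\alpha)$, where the supremum is over all copulas. Apply \eqref{e:kellerer} to $\pm1_{R_\alpha}$. This gives functions $\Psi^-\le1_{R_\alpha}\le\Psi^+$, each of the form $\sum_if_i(p_i)$, with $\int(\Psi^+-\Psi^-)\,d\Pi=o(\alpha)$.

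Now use Lemma~\ref{l:rigid} with $\mathcal F=\{\Pi\}$ and the trivial partition, whose only cell is the whole cube. For small $\alpha$, the set $B$ is empty by (i), and $A$ is empty by (ii) because $\Pi(R_\alpha\cup N)<1$. By (iii), at most one $E_i$ is non-empty. By (ii), its measure is $\Pi(R_\alpha)+o(\alpha)\sim\alpha$, and the required inclusion holds.
\end{proof}

In particular, a Pareto test with two positive weights is not calibrated under every copula. Indeed, its region contains a set $\{p_i\le\alpha w_i\}$ with $w_i>0$ and $i\ne k_\alpha$, which meets $\{p_{k_\alpha}\in E_\alpha\}$ with $\Pi$-probability $O(\alpha^2)$.

Such a failure can only take the form of oscillation in $\alpha$, as our last result shows. Its lower bound is an averaged form, valid under all copulas, of the sub-uniformity proved by \citet{CWWZ24} for particular dependence structures.

\begin{proposition}\label{p:log}
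Let $C$ be any copula, let $w\in\Delta$, and put $\ell(\alpha)=C(H(\alpha w))/\alpha$. For all $0<\alpha<1$,
\begin{equation}\label{e:log}
0\le\int_\alpha^1\{\ell(s)-1\}\,\frac{ds}s\le\sum_{i:\,w_i>0}w_i\log\frac1{w_i}\le\log d.
\end{equation}
Thus $\{\log(1/\alpha)\}^{-1}\int_\alpha^1\ell(s)\,ds/s\to1$, uniformly in $C$. Moreover, the Pareto test is calibrated under $C$ if and only if the function $\alpha\mapsto C(H(\alpha w))$ is regularly varying at zero.
\end{proposition}

\begin{proof}
Let $X_i=1/P_i$, $S=\sum_iw_iX_i\ge1$ and $t=1/\alpha$. The integral in \eqref{e:log} equals
\[
\int_1^t\Pb(S\ge x)\,dx-\log t=\E\min(S,t)-1-\log t.
\]
Concavity and subadditivity give
\[
\sum_iw_i\min(X_i,t)\le\min(S,t)\le\sum_{i:\,w_i>0}w_i\min(X_i,t/w_i).
\]
Since $\E\min(X_i,x)=1+\log x$ for $x\ge1$, taking expectations proves \eqref{e:log}.

Calibration clearly implies regular variation. Conversely, $\max_iw_i\le\ell\le d$, so if $\ell$ is regularly varying, then it is slowly varying. Fix $K>1$. By the uniform convergence theorem for slowly varying functions,
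\[
\int_{\alpha/K}^\alpha\{\ell(s)-1\}\,\frac{ds}s=\{\ell(\alpha)-1\}\log K+o(1).
\]
By \eqref{e:log}, the left side is at most $\log d$ in absolute value. Letting $\alpha\downarrow0$ and then $K\to\infty$ gives $\ell(\alpha)\to1$.
\end{proof}

\appendix
\section{Proofs}\label{s:proofs}

\subsection{Proofs of Lemmas~\ref{l:canonical} and~\ref{l:complete}}\label{s:construct}

\begin{proof}[Proof of Lemma~\ref{l:canonical}]
On $(0,\infty)$, each margin of $\Lambda$ is Lebesgue measure, so $\Lambda(G(1/d))\le1$. Let $U$ have law $\Lambda|_{G(1/d)}$, with the remaining mass placed at $(\infty,\dots,\infty)$. On $(0,1)$, the law of $U_i$ has a density $a_i\le1$, which equals one on $(0,1/d]$. Hence $\Pb(U_i\ge1)=\int_0^1(1-a_i)$.

Whenever $U_i\ge1$, replace it by an independent draw from the density proportional to $1-a_i$ on $(0,1)$. The resulting law $C^\Lambda$ is a copula. A replaced coordinate exceeds $1/d$ both before and after replacement, which gives the first claim. Points of $(0,1)^d$ are not moved, which gives the second.
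\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:complete}]
Let $b=1-\nu((0,1)^d)>0$, and choose $s_0\in(0,1)$ with $\rho(G(s_0))\le b$. Add to $(\rho-\nu)|_{G(s_0)}$ an atom in $(s_0,1)^d$ to obtain a measure $\tau$ of mass $b$. Then $\nu+\tau=\rho$ on $G(s_0)$.

Let $Y$ have law $\tau/b$, with marginal distribution functions $F_i$. By the randomized probability integral transform, there are uniform variables $U_i$ with $Y_i=F_i^{-1}(U_i)$ almost surely. Since $\nu$ is a partial copula,
\[
\tilde F_i(t)=\{t-\nu(p_i\le t)\}/b
\]
is a continuous distribution function on $[0,1]$. Put $\tilde Y_i=\tilde F_i^{-1}(U_i)$, and let $C$ be $\nu$ plus $b$ times the law of $\tilde Y$. Then $C$ is a copula and $C\ge\nu$.

For $t\le s_0$, the events $\{Y_i\le t\}$ and $\{\tilde Y_i\le t\}$ differ with probability
\[
|F_i(t)-\tilde F_i(t)|=|\rho(G(te_i))-t|/b=o(t).
\]
Summing over $i$ gives $C(G(sv))=\rho(G(sv))+o(s)$ for each $v$. So $C$ satisfies \eqref{e:RV}.
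\end{proof}

\subsection{Proof of Lemma~\ref{l:bounded}}\label{s:bounded}

\begin{proof}
We first show that $\sup_CC(R_\alpha)=O(\alpha)$, where the supremum is over all copulas. Otherwise there are $\alpha_n\to0$ and copulas $C_n$ with $C_n(R_{\alpha_n})\ge(4^n+d)\alpha_n$. The measure
\[
\nu=\sum_{n\ge1}2^{-n-1}\,C_n|_{G(\alpha_n)^c}
\]
is a partial copula, and $\nu(G(s))\le d\,s\sum_{n:\alpha_n<s}2^{-n-1}=o(s)$. Lemma~\ref{l:complete}, with $\rho=\nu+\Pi$, gives a regularly varying $C\ge\nu$. But $C(R_{\alpha_n})\ge2^{-n-1}4^n\alpha_n$, contrary to the hypothesis.

By \eqref{e:kellerer}, there are now $f_i$ with $\sum_if_i(p_i)\ge1_{R_\alpha}(p)$ and $\sum_i\int f_i=O(\alpha)$. Since $\sum_i\inf f_i\ge0$, we can add constants that sum to zero so that every $f_i\ge0$. Then $R_\alpha$ lies in the cross $\bigcup_i\{f_i(p_i)\ge1/d\}$, whose width is at most $d\sum_i\int f_i$.
\end{proof}

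\subsection{Proof of Lemma~\ref{l:glue}}\label{s:glue}

\begin{proof}
Let $S_n\supset R_{\alpha_n}$ be a cross of width at most $L\alpha_n$. Pass to a subsequence, again indexed by $n\ge1$, with $L\alpha_1\le1/4$ and $\alpha_{n+1}\le8^{-n}\alpha_n$. Under the additional hypothesis of the lemma, the convergence is locally uniform, so we can also require
\begin{equation}\label{e:close}
4^n\alpha_n\le1/d,\qquad|C_n(G(v))-C^\Lambda(G(v))|\le4^{-n}\alpha_n\quad\text{for }v\in[0,4^n\alpha_n]^d.
\end{equation}

\medskip\noindent\textbf{Step 1: a partial copula containing most of each $C_n|_{S_n}$.}
Let $a_{n,i}$ be a Borel density, with values in $[0,1]$, of the $i$th margin of $C_n|_{S_n}$. Its integral is at most $L\alpha_n$. Define
\[
\nu_n(dp)=1_{S_n\setminus G(2^{-n}\alpha_n)}(p)\prod_{i=1}^d\prod_{l>n}\{1-a_{l,i}(p_i)\}\,C_n(dp),\qquad\nu=\sum_n\nu_n.
\]
The $i$th margin of $\nu$ has density at most $\sum_na_{n,i}\prod_{l>n}(1-a_{l,i})$. This sum telescopes and is at most one. The total mass of $\nu$ is at most $L\sum_n\alpha_n\le1/2$, so $\nu$ is a partial copula. Since $C_n$ has uniform margins, the mass lost in forming $\nu_n$ satisfies
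\[
\eta_n:=(C_n-\nu_n)(S_n)\le d\,2^{-n}\alpha_n+dL\sum_{l>n}\alpha_l=o(\alpha_n).
\]

\medskip\noindent\textbf{Step 2: any copula $C\ge\nu$ has the required rejection probabilities.}
The non-negative measures $C-\nu_n$ and $C_n-\nu_n$ have the same margins. They therefore give the same mass, at most $\eta_n$, to each of the $d$ one-coordinate sets that make up $S_n$. Hence $(C-\nu_n)(S_n)\le d\eta_n$. Since $R_{\alpha_n}\subset S_n$,
\[
|C(R_{\alpha_n})-C_n(R_{\alpha_n})|\le d\eta_n=o(\alpha_n).
\]
One such copula is obtained by adding to $\nu$ the suitably normalized product of the measures by which its margins fall short of Lebesgue measure. This proves the first claim.

\medskip\noindent\textbf{Step 3: regular variation.}
The sets $W_n=G(2^n\alpha_n)\setminus G(2^{-n}\alpha_n)$ are pairwise disjoint. Put
\[
\zeta_n=(C_n-C^\Lambda)|_{W_n},\qquad\xi_n=C_n|_{S_n\setminus G(2^n\alpha_n)},\qquad\rho=C^\Lambda+\sum_n(\zeta_n+\xi_n).
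\]
Then $\rho$ is a finite measure, and $\rho\ge\sum_n(C_n|_{W_n}+\xi_n)\ge\nu$. By Lemma~\ref{l:complete}, it remains to show that $\sum_n(\zeta_n+\xi_n)(G(v))=o(s)$, uniformly over $v\in[0,s]^d$.

Fix such a $v$. If $s\le2^{-n}\alpha_n$, then the $n$th term vanishes. Suppose $s>2^{-n}\alpha_n$. We have $\xi_n(G(v))=0$ unless $s>2^n\alpha_n$, in which case $\xi_n(G(v))\le L\alpha_n\le L2^{-n}s$. If $s>4^n\alpha_n$, then $|\zeta_n(G(v))|\le d\,2^n\alpha_n\le d\,2^{-n}s$. If $s\le4^n\alpha_n$, write $x=2^n\alpha_n\one$ and $y=2^{-n}\alpha_n\one$, and use the identity
\[
1_{W_n\cap G(v)}=1_{G(x)}-1_{G(x\vee v)}-1_{G(y)}+1_{G(y\vee v)}.
\]
By \eqref{e:close}, $|\zeta_n(G(v))|\le4\cdot4^{-n}\alpha_n\le4\cdot2^{-n}s$. Altogether,
\[
\sum_n|(\zeta_n+\xi_n)(G(v))|\le(L+d+4)\,s\sum_{n:\,2^{-n}\alpha_n<s}2^{-n}=o(s).\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{l:dual}}\label{s:dual}

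\begin{proof}
For a copula $C$, let $\pi(C)=(C(G(\alpha v)))_{v\in V_m}$. By Lemma~\ref{l:canonical},
\[
K:=\{\pi(C^\Lambda):\Lambda\in\M\}=\{(\alpha\Lambda(G(v)))_{v\in V_m}:\Lambda\in\M\}.
\]
This set is convex, and it is compact because the set of angular measures is weakly compact. Let $Z$ be the closure of $\{(\pi(C),C(T)):C\text{ a copula}\}$, which is also convex and compact.

If $(y,t)\in Z$ and $y\in K$, then any sequence of copulas approximating $(y,t)$ eventually lies in $\Cl(m,\alpha)$, so $t\le(1+\delta)\alpha$. Hence $Z$ is disjoint from $K\times[t_0,\infty)$, where $t_0=(1+2\delta)\alpha$. Strict separation gives $b\in\R^{V_m}$ and $\tau\in\R$ with
\[
\sup_C\{\tau C(T)-\ip b{\pi(C)}\}<\inf_{y\in K,\ t\ge t_0}\{\tau t-\ip by\}.
\]
Letting $t\to\infty$ excludes $\tau<0$. Taking $C=C^\Lambda$ and $y=\pi(C^\Lambda)$ excludes $\tau=0$. So we may assume $\tau=1$.

The function $g=\sum_vb_v1_{G(\alpha v)}$ is constant on the cells of $\J_{m,\alpha}$, and $\int g\,dC=\ip b{\pi(C)}$. Apply \eqref{e:kellerer} to $1_T-g$. We get $f_i$ such that $\Psi^+:=\sum_if_i(p_i)+g\ge1_T$ and $\sum_i\int f_i+\ip by\le t_0$ for all $y\in K$. Thus $\int\Psi^+dC^\Lambda\le(1+2\delta)\alpha$ for all $\Lambda\in\M$.

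The same argument, with $-1_T$ in place of $1_T$ and $t_0=-(1-2\delta)\alpha$, gives a $\J_{m,\alpha}$-additive $\Psi^-\le1_T$ with $\int\Psi^-dC^\Lambda\ge(1-2\delta)\alpha$ for all $\Lambda\in\M$.
\end{proof}

\subsection{Proof of Corollary~\ref{c:sandwich}}\label{s:sandwich}

\begin{proof}
Under a regularly varying copula, the inclusions and Lemma~\ref{l:pareto} give
\[
1-2d\epsilon+o(1)\le C(R_\alpha)/\alpha\le1+\epsilon+o(1).
\]
This proves the `if' part.

Conversely, take $w_\alpha$ from Theorem~\ref{t:mono}(i). The right inclusion holds, and the proof of that theorem shows that the same weights work in part (ii). Suppose that the left inclusion fails for some $\epsilon$ along a sequence $\alpha_n\to0$. Let $q_n\notin R_{\alpha_n}$ belong to the set on the left, and write $w_n=w_{\alpha_n}$.

Put $z_{n,i}=\min(\alpha_n/q_{n,i},2/\epsilon)$. We claim that $\ip{w_n}{z_n}\ge1+\epsilon$. This is clear if $z_{n,i}=2/\epsilon$ for some $i$ with $w_{n,i}>\epsilon$. Otherwise $\sum_i(w_{n,i}-\epsilon)_+z_{n,i}\ge1$, and the claim follows from $w_{n,i}\ge(1+\epsilon)(w_{n,i}-\epsilon)_+$.

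Pass to a subsequence with $z_n\to z$. Let $t=1+\epsilon/3$ and $x=z/t$. Since $t^2<1+\epsilon$, for large $n$ we have $x\le\alpha_n/q_n$ and $\ip{w_n}x\ge t$. Define a curve $\psi$ by
\[
\psi_i(r)=\begin{cases}r/x_i,&x_i>0,\\ 1-\epsilon r/2,&x_i=0.\end{cases}
\]
For large $n$ and $\alpha_n\le r\le t\alpha_n$, we have $\psi(r)\ge q_n$ and $\psi(r)\in H(\alpha_nw_n)$. By monotonicity, $\psi(r)\in H(\alpha_nw_n)\setminus R_{\alpha_n}$.

Let $\nu$ be $c$ times the image under $\psi$ of Lebesgue measure on $(0,r_0)$. For small enough $c,r_0>0$, this is a partial copula and all coordinates of $\one-cx$ are positive. The measure $\rho=\nu+\Lambda_{\one-cx}|_{(0,1)^d}$ gives $G(v)$ the same mass as $\Lambda_{cx}+\Lambda_{\one-cx}\in\M$ does, for all small $v$. By Lemma~\ref{l:complete}, there is a regularly varying $C\ge\nu$. Then
\[
C(H(\alpha_nw_n)\setminus R_{\alpha_n})\ge c\,\epsilon\alpha_n/3
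\]
for large $n$, which contradicts Theorem~\ref{t:mono}(ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Barbe et~al.(2006)]{BFG06}
Barbe, P., Foug\`eres, A.-L. and Genest, C. (2006). On the tail behavior of sums of dependent risks. \emph{ASTIN Bull.} \textbf{36}, 361--373.

\bibitem[Beirlant et~al.(2004)]{BGST04}
Beirlant, J., Goegebeur, Y., Segers, J. and Teugels, J. (2004). \emph{Statistics of Extremes: Theory and Applications}. Wiley.

\bibitem[Chakraborty et~al.(2025)]{CGSS25}
Chakraborty, P., Guo, F.~R., Shedden, K. and Stoev, S. (2025). On the universal calibration of heavy-tailed combination tests. arXiv:2509.12066.

\bibitem[Chen et~al.(2024)]{CWWZ24}
Chen, Y., Wang, R., Wang, Y. and Zhu, W. (2024). Sub-uniformity of harmonic mean $p$-values. arXiv:2405.01368.

\bibitem[Embrechts et~al.(2009)]{ELW09}
Embrechts, P., Lambrigger, D.~D. and W\"uthrich, M.~V. (2009). Multivariate extremes and the aggregation of dependent risks: examples and counter-examples. \emph{Extremes} \textbf{12}, 107--127.

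\bibitem[Fang et~al.(2023)]{Fang23}
Fang, Y., Chang, C., Park, Y. and Tseng, G.~C. (2023). Heavy-tailed distribution for combining dependent $p$-values with asymptotic robustness. \emph{Statist. Sinica} \textbf{33}, 1115--1142.

\bibitem[Friedgut et~al.(2002)]{FKN02}
Friedgut, E., Kalai, G. and Naor, A. (2002). Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Adv. in Appl. Math.} \textbf{29}, 427--437.

\bibitem[Good(1958)]{Good58}
Good, I.~J. (1958). Significance tests in parallel and in series. \emph{J. Amer. Statist. Assoc.} \textbf{53}, 799--813.

\bibitem[Gui et~al.(2025a)]{GJW25}
Gui, L., Jiang, Y. and Wang, J. (2025a). Aggregating dependent signals with heavy-tailed combination tests. \emph{Biometrika}; arXiv:2310.20460.

\bibitem[Gui et~al.(2025b)]{GMWW25}
Gui, L., Mao, T., Wang, J. and Wang, R. (2025b). Validity and power of heavy-tailed combination tests under asymptotic dependence. arXiv:2508.05818.

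\bibitem[Kellerer(1984)]{Kellerer84}
Kellerer, H.~G. (1984). Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{67}, 399--432.

\bibitem[Liu(2026)]{Liu26}
Liu, T. (2026). Copula geometry and second-order calibration of heavily right aggregation. arXiv:2609.29658.

\bibitem[Liu and Xie(2020)]{LX20}
Liu, Y. and Xie, J. (2020). Cauchy combination test: a powerful test with analytic $p$-value calculation under arbitrary dependency structures. \emph{J. Amer. Statist. Assoc.} \textbf{115}, 393--402.

\bibitem[Ramachandran and R\"uschendorf(1995)]{RR95}
Ramachandran, D. and R\"uschendorf, L. (1995). A general duality theorem for marginal problems. \emph{Probab. Theory Related Fields} \textbf{101}, 311--319.

\bibitem[Resnick(1987)]{Resnick87}
Resnick, S.~I. (1987). \emph{Extreme Values, Regular Variation, and Point Processes}. Springer.

\bibitem[Vovk and Wang(2020)]{VW20}
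Vovk, V. and Wang, R. (2020). Combining $p$-values via averaging. \emph{Biometrika} \textbf{107}, 791--808.

\bibitem[Vovk and Wang(2021)]{VW21}
Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. \emph{Ann. Statist.} \textbf{49}, 1736--1754.

\bibitem[Vovk et~al.(2022)]{VWW22}
Vovk, V., Wang, B. and Wang, R. (2022). Admissible ways of merging $p$-values under arbitrary dependence. \emph{Ann. Statist.} \textbf{50}, 351--375.

\bibitem[Wang(2025)]{Wang25}
Wang, R. (2025). The only admissible way of merging arbitrary e-values. \emph{Biometrika} \textbf{112}.

\bibitem[Wilson(2019)]{Wilson19}
Wilson, D.~J. (2019). The harmonic mean $p$-value for combining dependent tests. \emph{Proc. Natl. Acad. Sci. USA} \textbf{116}, 1195--1200.

\bibitem[Yang and Xue(2026)]{YX26}
Yang, H. and Xue, L. (2026). Asymptotic theory for combining dependent $p$-values for global hypothesis testing. arXiv:2609.30744.

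\bibitem[Yuen et~al.(2020)]{YSC20}
Yuen, R., Stoev, S. and Cooley, D. (2020). Distributionally robust inference for extreme Value-at-Risk. \emph{Insurance Math. Econom.} \textbf{92}, 70--89.

\end{thebibliography}
\end{document}
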